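\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\col}{\operatorname{col}}

\title{Minimum degree thresholds for hypergraph tilings\\ of high discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $k$-partite $k$-uniform hypergraph. We ask whether the minimum degree that forces a perfect $F$-tiling also forces, in every $q$-coloring of the edges, a perfect $F$-tiling with significantly more than a $1/q$ fraction of its edges in one color. For minimum codegree, we prove that this holds for all $F$ and $q$ if and only if $k\ge 5$. For every type of degree and every number of colors, we also determine the discrepancy threshold in terms of the existence threshold whenever $F$ is regular, has a $k$-partition with unequal classes, or has tightly connected components. This extends the known results on perfect matchings in hypergraphs and on tilings with bipartite graphs. Finally, we solve the corresponding problem for near-perfect matchings, which was raised by Gishboliner, Glock and Sgueglia. Apart from vertex degree, the two thresholds differ in exactly four cases.
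\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly a ground set can be colored with respect to a given family of subsets. In graph theory, the ground set is the edge set of a host graph and the family consists of the copies of some subgraph. An early result of this type is due to Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS}, who considered spanning trees in complete graphs. Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} started the study of hosts of large minimum degree. They showed that the degree needed to force a Hamilton cycle of linear discrepancy in two colors is $(3/4+o(1))n$, well above Dirac's bound.

This paper concerns tilings in $k$-uniform hypergraphs, or \emph{$k$-graphs}. An \emph{$F$-tiling} of a $k$-graph $H$ is a collection of vertex-disjoint copies of $F$ in $H$. It is an \emph{$F$-factor} if it covers $V(H)$. Throughout, $1\le d<k$ and $q\ge2$. If $H$ has $n$ vertices, then $\delta_d(H)$ denotes its \emph{normalized} minimum $d$-degree, the largest $\delta$ such that every $d$-set lies in at least $\delta\binom{n-d}{k-d}$ edges. For $d=k-1$ we speak of the codegree.

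\begin{defn}
Let the edges of $H$ be colored with $q$ colors. The \emph{profile} of a subgraph with at least one edge is the vector $(p_1,\dots,p_q)$, where $p_i$ is the fraction of its edges that have color $i$. Its \emph{discrepancy} is $\max_i p_i-1/q$.

The \emph{existence threshold} $t_d(F)$ is the infimum of all $\delta$ such that every $k$-graph $H$ with $\delta_d(H)\ge\delta$, whose order is sufficiently large and divisible by $v(F)$, has an $F$-factor. The \emph{discrepancy threshold} $t_d^q(F)$ is the infimum of all $\delta$ for which there is $\gamma>0$ such that every such $H$ has, in every $q$-coloring, an $F$-factor of discrepancy at least $\gamma$.
\end{defn}

Clearly $t_d^q(F)\ge t_d(F)$, and the problem is to decide when equality holds. For graphs and two colors, Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT} found the discrepancy threshold of cliques and asked about other tiles. Brada\v{c}, Christoph and Gishboliner \cite{BCG} answered this for all graphs, and cliques in more colors were studied in \cite{CCGL}. Call $F$ \emph{proportional} if all its connected components have the same ratio of edges to vertices. In the bipartite case the answer is as follows.

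\begin{theorem}[Brada\v{c}, Christoph and Gishboliner \cite{BCG}]\label{thm:BCG}
Let $F$ be a bipartite graph with at least one edge. Then $t_1^2(F)=3/4$ if $F$ is regular, $t_1^2(F)=1/2$ if $F$ is proportional but not regular, and $t_1^2(F)=t_1(F)$ otherwise.
\end{theorem}

For $k\ge3$, the only tile for which we know of earlier results is a single edge. Gishboliner, Glock and Sgueglia \cite{GGS} treated perfect matchings under codegree conditions, and Balogh, Treglown and Z\'arate-Guer\'en \cite{BTZ} treated all $d\ge2$. The case $d=1$ was settled by H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en \cite{HLM}, and independently by Lu, Ma and Xie \cite{LMX}. Put
\[
f_{3,2}=\frac34,\qquad f_{4,2}=\frac{175}{256},\qquad\text{and otherwise}\qquad f_{k,q}=\Big(1-\frac{q-1}{kq}\Big)^{k-1}.
\]

\begin{theorem}[\cite{BTZ,HLM,LMX}]\label{thm:matchings}
If $F$ is a single edge of size $k$, then $t_d^q(F)=t_d(F)$ for $d\ge2$, and $t_1^q(F)=\max\{t_1(F),f_{k,q}\}$.
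\end{theorem}

Related results on Hamilton cycles in hypergraphs can be found in \cite{BCHM,DTY,GGS,ell}.

We study the common generalization of these two settings, in which $F$ is \emph{$k$-partite}. This means that $F$ has at least one edge and has a \emph{$k$-partition}, a partition of $V(F)$ into $k$ classes that each meet every edge in one vertex. Our first result applies to every such $F$, although $t_d(F)$ is not known in general.

\begin{theorem}\label{thm:main}
Let $F$ be a $k$-partite $k$-graph. If $3d\ge2k+2$, then $t_d^q(F)=t_d(F)$ for every $q$. In particular, $t_{k-1}^q(F)=t_{k-1}(F)$ whenever $k\ge5$.
\end{theorem}

The condition $k\ge5$ is best possible. For $k=2$ this follows from Theorem~\ref{thm:BCG}, and for the remaining uniformities we prove the following.

\begin{theorem}\label{thm:sharp}
For $k\in\{3,4\}$ there is a $k$-partite $k$-graph $F_k$ with $t_{k-1}(F_k)\le1/3$ and $t^2_{k-1}(F_k)=1/2$.
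\end{theorem}

Here $F_3$ is the Pasch configuration. To our knowledge, these are the first spanning structures of uniformity at least three for which the two codegree thresholds differ.

Among their open problems, Gishboliner, Glock and Sgueglia \cite[Section 8]{GGS} raise the case of near-perfect matchings. They observe that for $k=3$ and two colors the codegree threshold rises from $1/3$ to $1/2$. Let $a_d(k)$ be the infimum of all $\delta$ such that, for every $\xi>0$ and all large $n$, every $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge\delta$ has a matching that misses at most $\xi n$ vertices. Define $a_d^q(k)$ by also requiring discrepancy at least $\gamma$ in every $q$-coloring, where $\gamma>0$ does not depend on $\xi$. We solve this problem for all $k$, $d$ and $q$, together with the tiling problem for all \emph{regular} $F$, those in which all vertices have the same degree.

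\begin{theorem}\label{thm:regular}
Let
\[
\tau=\begin{cases}
f_{k,q}&\text{if } d=1,\\
1/2&\text{if } q=2 \text{ and } (k,d)\in\{(3,2),(4,2),(4,3),(5,2)\},\\
0&\text{otherwise.}
\end{cases}
\]
Then $a_d^q(k)=\max\{a_d(k),\tau\}$, and $t_d^q(F)=\max\{t_d(F),\tau\}$ for every regular $k$-partite $k$-graph $F$.
\end{theorem}

We call the four triples $(k,d,q)$ in the second line \emph{exceptional}. For these, $a_d(k)$ equals $1/3$, $7/16$, $1/4$ and $61/125$, respectively \cite{AFHRRS,RRS}, so the two thresholds do differ. Since $a_{k-1}(k)=1/k$ \cite{RRS}, the codegree discrepancy threshold of near-perfect matchings for $k\ge3$ is $1/2$ if $q=2$ and $k\in\{3,4\}$, and is $1/k$ otherwise.

Our last result concerns tiles that are not regular. We call $F$ \emph{unbalanced} if it has a $k$-partition whose classes are not all of the same size, and \emph{balanced} otherwise. A connected $k$-graph is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive members share $k-1$ vertices.

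\begin{theorem}\label{thm:irregular}
Let $F$ be a $k$-partite $k$-graph that is not regular.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $F$ is unbalanced, then $t_d^q(F)=t_d(F)$, unless $d=1$ and $F$ is proportional. In that case $t_1^q(F)=\max\{t_1(F),q^{1-k}\}$.
\item If $F$ is balanced, then $t_d^q(F)\le\max\{t_d(F),1/2\}$. If in addition every component of $F$ is tightly connected, then $t_d^q(F)=t_d(F)$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:regular} and~\ref{thm:irregular} determine $t_d^q(F)$ in terms of $t_d(F)$, for all $d$ and $q$, for every $k$-partite $F$ with tightly connected components. This includes all bipartite graphs, all complete $k$-partite $k$-graphs and all $k$-partite tight cycles. One case remains undecided: if $F$ is balanced and not regular, $3d\le2k+1$ and $t_d(F)<1/2$, then we show only that $t_d(F)\le t_d^q(F)\le1/2$.

Section~\ref{sec:prelim} collects definitions and tools, and Section~\ref{sec:lower} gives the constructions. After an outline in Section~\ref{sec:outline}, we reduce the upper bounds to a question about rigid colorings in Section~\ref{sec:templates} and answer that question in Section~\ref{sec:proofs}. The bound on $t_{k-1}(F_k)$ is proved in the appendix.

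\section{Preliminaries}\label{sec:prelim}

From now on $F$ is a fixed $k$-partite $k$-graph. We write $c(e)\in[q]$ for the color of an edge $e$. The standard basis vectors of $\R^q$ are $\uu_1,\dots,\uu_q$, and $\one$ is their sum. A \emph{root} is a vector $\uu_i-\uu_j$ with $i\ne j$. For a finite set $A\subseteq\R$, we let $mA$ be the set of sums of $m$ elements of $A$, with repetitions allowed. We use the inequality $|A+B|\ge|A|+|B|-1$ for finite nonempty sets of reals. By averaging, $\delta_{d'}(H)\ge\delta_d(H)$ whenever $d'\le d$. In a hierarchy such as $\alpha\ll\beta$, the constant $\alpha$ is taken sufficiently small in terms of $\beta$, $F$ and $q$.

A \emph{homomorphism} from $F$ to a $k$-graph $R$ is a map $\varphi\colon V(F)\to V(R)$ that sends every edge onto an edge. The idea of comparing two multisets of small pieces that cover each vertex equally often is due to Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT}, and was developed further by Brada\v{c} \cite{Bradac} and in \cite{BCG}. We use it in the following form.

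\begin{defn}
Let $R$ be a $q$-colored $k$-graph. A \emph{template} in $R$ is a finite multiset $\Phi$ of homomorphisms from $F$ to $R$. Its \emph{load} is the function $\load(\Phi)\colon x\mapsto\sum_{\varphi\in\Phi}|\varphi^{-1}(x)|$ on $V(R)$, and its \emph{color count} is
\[
\col(\Phi)=\sum_{\varphi\in\Phi}\ \sum_{e\in E(F)}\uu_{c(\varphi(e))}.
\]
We call $R$ \emph{rigid} if any two templates with the same load have the same color count.
\end{defn}

\begin{fact}\label{fact:potential}
If $R$ is rigid, then there is $g\colon V(R)\to\R^q$ such that $\col(\varphi)=\sum_{v\in V(F)}g(\varphi(v))$ for every homomorphism $\varphi$ from $F$ to $R$.
\end{fact}

\begin{proof}
Take a rational linear relation among the loads of homomorphisms. Clearing denominators and separating the positive and negative terms gives two templates with the same load, so the color counts satisfy the same relation. Hence $\load(\varphi)\mapsto\col(\varphi)$ extends to a linear map $\mathbb{Q}^{V(R)}\to\mathbb{Q}^q$. Let $g(x)$ be the image of the indicator function $1_x$.
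\end{proof}

\begin{defn}
Given $F$, $d$ and $q$, a number $\delta>0$ is \emph{blocked} if there are rigid $q$-colored $k$-graphs $R_1,R_2,\dots$ with $v(R_j)\to\infty$ and $\delta_d(R_j)\ge\delta$, such that $R_j$ has an $F$-tiling $\calT_j$ that misses $o(v(R_j))$ vertices and has discrepancy $o(1)$.
\end{defn}

The limits of such sequences will be described by the following finite objects.

\begin{defn}
A \emph{model} is a finite set $X\subseteq\R^q$ with a probability distribution that gives every point positive weight. Let $Y_1,Y_2,\dots$ be independent random points with this distribution. The \emph{$d$-degree} of the model is
\[
\min_{x_1,\dots,x_d\in X}\ \Prob\big[x_1+\dots+x_d+Y_1+\dots+Y_{k-d}\in\{\uu_1,\dots,\uu_q\}\big].
\]
The model is \emph{proper} if no coordinate is constant on $X$, and \emph{neutral} if $k\,\E Y_1=\one/q$.
\end{defn}

\subsection{Sampling and supersaturation}

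In place of a regularity lemma we work with random subsets of bounded size, as in the work of Ferber and Kwan \cite{FK} and Lang \cite{Lang}. The following lemma is standard.

\begin{lemma}\label{lem:sample}
There is $c_k>0$ such that the following holds. Let $\delta_d(H)\ge\delta+\eta$, and let $S$ be a uniformly random $s$-subset of $V(H)$, where $s\ge2k$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For each $d$-set $D\subseteq V(H)$, with probability at least $1-e^{-c_k\eta^2s}$, at least a $\delta+\eta/2$ fraction of the $(k-d)$-subsets of $S\setminus D$ form an edge with $D$.
\item With probability at least $1-s^de^{-c_k\eta^2s}$ we have $\delta_d(H[S])\ge\delta+\eta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $S\cap D$. The fraction in (i) has expectation at least $\delta+\eta$, and it changes by at most $2k/s$ when one vertex of $S\setminus D$ is replaced. Azuma's inequality gives (i), conditionally on any value of $S\cap D$. Summing the probability that $D\subseteq S$ and (i) fails over all $D$ gives (ii).
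\end{proof}

We also need the supersaturated form of a theorem of Erd\H{o}s.

\begin{lemma}[Erd\H{o}s \cite{Erdos}; Erd\H{o}s and Simonovits \cite{ES}]\label{lem:erdos}
For all positive integers $s,b$ and every $\theta>0$ there is $\theta'>0$ such that the following holds for large $n$. If $|V|=n$ and $\mathcal S\subseteq V^s$ has at least $\theta n^s$ elements, then there are at least $\theta'n^{sb}$ sequences $(B_1,\dots,B_s)$ of disjoint $b$-sets with $B_1\times\dots\times B_s\subseteq\mathcal S$.
\end{lemma}

\section{Lower bound examples}\label{sec:lower}

We begin with two well-known uncolored constructions. Let
\[
\sigma(k,d)=1-(1-1/k)^{k-d}.
\]
Consider all $k$-sets that meet a fixed set of $(1/k-\varepsilon)n$ vertices. This $k$-graph has no matching covering more than $(1-k\varepsilon)n$ vertices. It also has no spanning regular subgraph of positive degree, since a vertex cover of such a subgraph needs $n/k$ vertices. Letting $\varepsilon\to0$, we get
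\begin{equation}\label{eq:space}
a_d(k)\ge\sigma(k,d),\qquad\text{and}\qquad t_d(F)\ge\sigma(k,d)\quad\text{if $F$ is regular.}
\end{equation}

Next, suppose that $F$ is balanced and its components are tightly connected. Every component is balanced, since otherwise exchanging two of its classes would give two $k$-partitions of $F$ that cannot both have equal classes. Take a set $A$ of odd size $n/2+O(1)$, and let $H$ consist of all $k$-sets that meet $A$ in an even number of vertices. Then $\delta_d(H)\ge1/2-o(1)$. If two edges of $H$ share $k-1$ vertices, then their other two vertices are both inside $A$ or both outside $A$. So in a copy of a component of $F$, each class lies entirely inside or entirely outside $A$, and an even number of classes lie inside. Hence every copy of $F$ covers an even number of vertices of $A$, and
\begin{equation}\label{eq:parity}
t_d(F)\ge1/2\qquad\text{if $F$ is balanced and has tightly connected components.}
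\end{equation}

We turn to colored examples. Take $q$ disjoint complete $k$-graphs on $n/q+O(1)$ vertices each, and give each its own color. If $F$ is proportional, then every $F$-factor has discrepancy $o(1)$. Thus
\begin{equation}\label{eq:cliques}
t_1^q(F)\ge q^{1-k}\qquad\text{if $F$ is proportional.}
\end{equation}

The remaining examples come from models. Let $X$ be a neutral model of $d$-degree $\delta$. Label $n$ vertices by points of $X$, in proportion to their weights. Declare a $k$-set to be an edge of color $i$ if its labels sum to $\uu_i$. The resulting $k$-graph $H$ has $\delta_d(H)=\delta+o(1)$. By double counting, the profile of any regular subgraph of $H$ is $k$ times the average label of its vertices. If this subgraph misses at most $\xi n$ vertices, then its discrepancy is $O(\xi)+o(1)$. Hence $a_d^q(k)\ge\delta$, and $t_d^q(F)\ge\delta$ for regular $F$.

For the exceptional triples, let $j=1,1,2$ for $k=3,4,5$, respectively. Define $x,y\in\R^2$ by
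\[
jx+(k-j)y=\uu_1,\qquad (k-j)x+jy=\uu_2,
\]
and give both points weight $1/2$. This model is neutral. In the corresponding $k$-graph, the edges are the $k$-sets that meet one half of the vertex set in $j$ or $k-j$ vertices. Its $d$-degree is $1/2$ in each of the four cases. For $k=3$ this $k$-graph appears in \cite{BTZ}.

For $d=1$ we use the constructions of \cite{HLM}. Let $\epsilon\in\{-1,1\}$, and let $\mathbf j\in\Z^q$ satisfy $\sum_ij_i=k-\epsilon$ and $qj_i+\epsilon>0$ for all $i$. Consider the model with points
\begin{equation}\label{eq:HLM}
x_i=\epsilon(\uu_i-\mathbf j/k)\quad\text{of weight}\quad\frac{qj_i+\epsilon}{qk},\qquad i\in[q].
\end{equation}
It is neutral, and a $k$-set is an edge of color $i$ exactly when its labels have multiplicities $\mathbf j+\epsilon\uu_i$. It is shown in \cite{HLM} that the largest $1$-degree of these constructions is $f_{k,q}$. This proves all lower bounds in Theorem~\ref{thm:regular}.

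\section{Outline of the proofs}\label{sec:outline}

Let $H$ be a colored $k$-graph whose degree is above the existence threshold. Almost every vertex set of large constant size inherits the degree condition, so it can be almost tiled. If these small tilings favor one color on average, then a random partition of $V(H)$ gives a tiling of high discrepancy. Otherwise, many small subgraphs of $H$ have tilings of low discrepancy. Unless the degree is blocked, these subgraphs are not rigid. Their blow-ups then give linearly many disjoint sets that can be tiled in two ways with different color counts.

It remains to show that the relevant degrees are not blocked. By mapping $F$ onto a single edge of a rigid $k$-graph, we find that the color of every edge is a sum of labels of its vertices. For Theorem~\ref{thm:irregular}, a few more homomorphisms show that these labels are constant on components. For the other theorems we pass to a model. There, every sum of $d$ labels must be completed to a color by a sum of $k-d$ labels. Comparing the sizes of the two sumsets shows that this is impossible when $3d\ge2k+2$. For smaller $d$, many of the completion events are disjoint. This bounds the degree of the model and leaves finitely many cases to examine.

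\section{Using templates}\label{sec:templates}

The next proposition treats factors and near-perfect matchings together. Its conclusion leaves a set $U$ of large minimum degree, which may then be tiled by any existence theorem.

\begin{proposition}\label{prop:transfer}
Suppose that $\delta>0$ is not blocked, and that every $n$-vertex $k$-graph of minimum $d$-degree at least $\delta$ has an $F$-tiling that misses $o(n)$ vertices. Then for every $\eta>0$ there are $\gamma>0$ and $n_0$ such that the following holds. If $H$ is a $q$-colored $k$-graph on $n\ge n_0$ vertices with $\delta_d(H)\ge\delta+\eta$, then there are a set $U\subseteq V(H)$ and $F$-factors $\calT_1,\calT_2$ of $H-U$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item $|U|\ge\gamma n$ and $\delta_d(H[U])\ge\delta$;
\item for every $F$-tiling $\calT$ of $H[U]$, one of $\calT\cup\calT_1$ and $\calT\cup\calT_2$ has discrepancy at least $\gamma$.
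\end{enumerate}
\end{proposition}

\begin{proof}
Since $\delta$ is not blocked, there is $\zeta\in(0,1)$ such that no rigid $R$ with $v(R)\ge1/\zeta$ and $\delta_d(R)\ge\delta$ has an $F$-tiling that misses at most $\zeta v(R)$ vertices and has discrepancy at most $\zeta$. Choose constants, with $b$, $L$ and $m$ integers, such that
\[
1/n_0\ll\gamma\ll\beta\ll1/b\ll1/L\ll\xi,1/m\ll\zeta,\eta.
\]
Call a set $Q\subseteq V(H)$ \emph{good} if $\delta_d(H[Q])\ge\delta$, and \emph{bad} otherwise. For every good $L$-set $Q$, fix an $F$-tiling $\calT_Q$ of $H[Q]$ with exactly $\lceil(1-\xi)L/v(F)\rceil$ copies of $F$, and let $p(Q)$ be its profile. For a bad $L$-set, put $p(Q)=\one/q$. Let $\bar p$ be the average of $p(Q)$ over all $L$-sets.

\medskip\noindent\emph{Case 1: $\|\bar p-\one/q\|_\infty\ge\zeta/2$.}
The coordinates of $\bar p$ sum to $1$, so $\bar p_i\ge1/q+\zeta/(2q)$ for some color $i$. Order $V(H)$ uniformly at random. Let $W$ consist of the first $\lceil\sqrt\xi\,n\rceil$ vertices, and cut the rest into consecutive blocks of size $L$, leaving fewer than $L$ vertices over. Consider the following events.
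\begin{enumerate}[label=(\alph*),noitemsep]
\item Every $d$-set $D\subseteq V(H)$ forms an edge with at least a $\delta+\eta/2$ fraction of the $(k-d)$-subsets of $W\setminus D$.
\item At most a $\xi$ fraction of the blocks are bad.
\item The average of $p_i(Q)-1/q$ over all blocks $Q$ is at least $\zeta/(4q)$.
\end{enumerate}
By Lemma~\ref{lem:sample}(i), event (a) fails with probability $o(1)$. By Lemma~\ref{lem:sample}(ii) and Markov's inequality, event (b) fails with probability at most $\xi$. The average in (c) is at most $1$ and has expectation at least $\zeta/(2q)$, so (c) holds with probability at least $\zeta/(4q)$. We may therefore fix an ordering for which all three hold.

Let $\calT_1=\calT_2$ be the union of the tilings $\calT_Q$ over the good blocks, and let $U$ be the set of uncovered vertices. Bad blocks contribute zero in (c), and all $\calT_Q$ have the same size. Hence $\calT_1$ has discrepancy at least $\zeta/(4q)$. We have $W\subseteq U$ and $|U\setminus W|\le3\xi n\le3\sqrt\xi\,|W|$, so (a) implies (i). As $|U|\le2\sqrt\xi\,n$, adding a tiling of $H[U]$ changes each coordinate of the profile by at most $4\sqrt\xi$. This gives (ii).

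\medskip\noindent\emph{Case 2: $\|\bar p-\one/q\|_\infty<\zeta/2$.}
Let $s=mL$, choose $L$-sets $Q_1,\dots,Q_m$ independently and uniformly, and let $S$ be their union. They are disjoint with probability $1-o(1)$, and conditionally on this $S$ is a uniformly random $s$-set. By Lemma~\ref{lem:sample}(ii) and Chebyshev's inequality, with probability at least $1/2$ the sets $Q_j$ are disjoint and good, $S$ is good, and
\[
\Big\|\frac1m\sum_{j=1}^mp(Q_j)-\bar p\Big\|_\infty\le\zeta/2.
\]
In this event, $\bigcup_j\calT_{Q_j}$ misses at most $\xi s$ vertices of $S$ and has discrepancy at most $\zeta$. By the choice of $\zeta$, it follows that $H[S]$ is not rigid for at least half of all $s$-sets $S$.

For each non-rigid $q$-colored $k$-graph on the vertex set $[s]$, fix two templates with the same load and different color counts. There are finitely many such $k$-graphs, so we may assume that all these loads are bounded by $b$. Following \cite{HLM}, call a set of vertices of $H$ a \emph{switcher} if it spans two $F$-factors with different color counts.

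We claim that every set $Z$ of at most $\beta n$ vertices is disjoint from some switcher of size at most $sb$. Indeed, at least $\frac14\binom ns$ of the non-rigid $s$-sets avoid $Z$, and a constant fraction of them induce copies of the same colored $k$-graph $R$ on $[s]$. By Lemma~\ref{lem:erdos}, there are disjoint $b$-sets $B_1,\dots,B_s$ outside $Z$ such that every transversal induces $R$, with the vertex of $B_x$ playing the role of $x$. Let $\lambda$ be the common load of the two templates fixed for $R$, and choose $B_x'\subseteq B_x$ of size $\lambda(x)$. In either template, replace the $\lambda(x)$ occurrences of each vertex $x$ by the distinct vertices of $B'_x$. This gives an $F$-factor of $H[\bigcup_xB'_x]$ with the same color count as the template. So $\bigcup_xB'_x$ is a switcher.

Thus we can greedily choose at least $\beta n/(sb)$ disjoint switchers that cover at most $2\beta n$ vertices. Let $U$ be the set of the remaining vertices. Then (i) holds because $\beta\ll\eta$. There is a color $i$ such that, in at least a $1/q$ fraction of the switchers, the two factors have different numbers of edges of color $i$. From each switcher, put a factor with the larger number of such edges into $\calT_1$ and the other into $\calT_2$. For any $\calT$, the tilings $\calT\cup\calT_1$ and $\calT\cup\calT_2$ have the same number of edges, which is at most $e(F)n$. So the $i$th coordinates of their profiles differ by at least $\beta/(qsb\,e(F))>q\gamma$. On the other hand, all coordinates of a profile of discrepancy less than $\gamma$ lie between $1/q-(q-1)\gamma$ and $1/q+\gamma$. This proves (ii).
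\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:irregular}}\label{sec:proofs}

We first record the form in which Proposition~\ref{prop:transfer} is used.

\begin{claim}\label{cl:reduce}
Suppose that $\delta>0$ is not blocked. If $\delta>t_d(F)$, then $t_d^q(F)\le\delta$. If $F$ is a single edge and $\delta>a_d(k)$, then $a_d^q(k)\le\delta$.
\end{claim}

\begin{proof}
In both cases the hypothesis of Proposition~\ref{prop:transfer} holds. In the first case this is seen by deleting fewer than $v(F)$ vertices to make the order divisible by $v(F)$. Apply the proposition with an arbitrary $\eta>0$. In the first case $v(F)$ divides $n$ and hence $|U|$, so we can take $\calT$ to be an $F$-factor of $H[U]$. In the second case we take $\calT$ to be a matching that misses at most $\xi n$ vertices of $U$. The constant $\gamma$ does not depend on this $\xi$.
\end{proof}

Next we describe the rigid colorings.

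\begin{claim}\label{cl:rigid}
Let $R$ be rigid, let $g$ be given by Fact~\ref{fact:potential}, and put $h=\frac{v(F)}{k\,e(F)}\,g$. Then
\begin{equation}\label{eq:additive}
\sum_{x\in e}h(x)=\uu_{c(e)}\qquad\text{for every }e\in E(R).
\end{equation}
Moreover, the following hold.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $F$ is unbalanced, then $h$ is constant on every component of $R$, so every component is monochromatic.
\item If $F$ is unbalanced and not proportional, then $R$ is monochromatic.
\item If $F$ is not regular, and $T\cup\{x\}$ and $T\cup\{y\}$ are edges for some $(k-1)$-set $T$, then $h(x)=h(y)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $V_1,\dots,V_k$ be a $k$-partition of $F$, and let $x_1,\dots,x_k$ be any ordering of an edge $e$ of $R$. Mapping $V_i$ to $x_i$ for each $i$ gives
\begin{equation}\label{eq:edge}
e(F)\,\uu_{c(e)}=\sum_{i=1}^k|V_i|\,g(x_i).
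\end{equation}
Averaging over all orderings gives \eqref{eq:additive}.

For (i), choose the partition so that $|V_1|\ne|V_2|$. Exchanging $x_1$ and $x_2$ in \eqref{eq:edge} shows that $g(x_1)=g(x_2)$. So $g$ is constant on $e$, where it equals $\frac{e(F)}{v(F)}\uu_{c(e)}$.

For (ii), take a component $F'$ with $e(F')/v(F')\ne e(F)/v(F)$, and take two edges $e,e'$ of $R$. Map $F$ onto $e$, and then change this homomorphism by mapping $F'$ into $e'$. Applying Fact~\ref{fact:potential} to both maps and subtracting, we get
\[
e(F')\big(\uu_{c(e')}-\uu_{c(e)}\big)=v(F')\,\frac{e(F)}{v(F)}\big(\uu_{c(e')}-\uu_{c(e)}\big).
\]
Hence $c(e)=c(e')$.

For (iii), let $v\in V(F)$. Map the class of $v$ to $x$ and the other classes to the vertices of $T$. Moving $v$ alone to $y$ gives another homomorphism. By Fact~\ref{fact:potential} and \eqref{eq:additive},
\[
\deg_F(v)\big(h(y)-h(x)\big)=g(y)-g(x).
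\]
Applying this to two vertices of different degrees gives $h(x)=h(y)$.
\end{proof}

This already settles the tiles that are not regular.

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
Suppose that $\delta>0$ is blocked, with witnesses $R_j$ and $\calT_j$. For large $j$, the $k$-graph $R_j$ is not monochromatic.

Let $F$ be unbalanced. If $d\ge2$, then $R_j$ is connected, which contradicts Claim~\ref{cl:rigid}(i). So $d=1$, and $F$ is proportional by Claim~\ref{cl:rigid}(ii). By the degree condition, any component of $R_j$ contains at least a $\delta^{1/(k-1)}-o(1)$ fraction of the vertices. As $F$ is proportional, it also contains at least a $\delta^{1/(k-1)}-o(1)$ fraction of the edges of $\calT_j$. These edges have the same color, so $\delta\le q^{1-k}$. Part (i) now follows from Claim~\ref{cl:reduce} and \eqref{eq:cliques}.

Let $F$ be balanced. If $\delta>1/2$ and $j$ is large, then any two vertices of $R_j$ form edges with a common $(k-1)$-set. By Claim~\ref{cl:rigid}(iii), $h$ is then constant and $R_j$ is monochromatic, a contradiction. So $\delta\le1/2$, and part (ii) follows from Claim~\ref{cl:reduce} and \eqref{eq:parity}.
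\end{proof}

For the other theorems we pass to a model.

\begin{claim}\label{cl:model}
If $\delta>0$ is blocked, then there is a proper model of $d$-degree at least $\delta$. If $F$ is regular, then this model can be taken to be neutral.
\end{claim}

\begin{proof}
Let $R_j$ and $\calT_j$ be witnesses, and let $h_j$ be given by Claim~\ref{cl:rigid}. Call the level sets of $h_j$ \emph{types}. Fix a $(d-1)$-set $D$ in $R_j$. By \eqref{eq:additive}, a given $(k-d)$-set forms an edge with $D\cup\{x\}$ for vertices $x$ of at most $q$ types. Each $x\notin D$ is completed in this way by at least a $\delta-o(1)$ fraction of all $(k-d)$-sets. So for large $j$ there are at most $2q/\delta+d$ types.

Number the types in each $R_j$ and pass to a subsequence with the following properties. The number of types is constant, the proportion of vertices of each type converges, and the set of pairs
\[
(\text{multiset of types in }e,\ c(e)),\qquad e\in E(R_j),
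\]
does not depend on $j$. Label each type by its value under $h_j$ for the first member of the subsequence. These labels are distinct and independent of $j$, and they satisfy \eqref{eq:additive} in every $R_j$. Let $X$ consist of the labels of the types whose limiting proportion is positive, and use these proportions as weights.

Given $x_1,\dots,x_d\in X$, choose distinct vertices of $R_j$ with these labels. The labels of $k-d$ further random vertices converge in distribution to $Y_1,\dots,Y_{k-d}$. Hence the model has $d$-degree at least $\delta$.

All but an $o(1)$ fraction of the edges of $\calT_j$ have all their labels in $X$. If the $i$th coordinate were constant on $X$, then by \eqref{eq:additive} either all or none of these edges would have color $i$. But the profile of $\calT_j$ tends to $\one/q$, so the model is proper. Finally, if $F$ is regular, then \eqref{eq:additive} shows that the profile of $\calT_j$ is $k$ times the average label of its vertices. In the limit, $k\,\E Y_1=\one/q$.
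\end{proof}

The next three claims bound the degree of a model. We prove them at the end of the section.

\begin{claim}\label{cl:sumset}
If a proper model has positive $d$-degree, then $3d\le2k+1$.
\end{claim}

\begin{claim}\label{cl:vertex}
The $1$-degree of a proper neutral model is at most $\max\{1/2,f_{k,q}\}$.
\end{claim}

\begin{claim}\label{cl:pairs}
Let $d\ge2$. The $d$-degree of a proper neutral model is at most $1/2$. If $(k,d,q)$ is not exceptional, then it is at most $\sigma(k,d)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $3d\ge2k+2$, then no $\delta>0$ is blocked, by Claims~\ref{cl:model} and~\ref{cl:sumset}. Now apply Claim~\ref{cl:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The lower bounds were given in Section~\ref{sec:lower}. Let $F$ be regular, and note that $\sigma(k,1)\ge1/2$. By Claims~\ref{cl:model}, \ref{cl:vertex} and~\ref{cl:pairs}, no $\delta>\max\{\sigma(k,d),\tau\}$ is blocked. This applies in particular to a single edge. The upper bounds follow from \eqref{eq:space} and Claim~\ref{cl:reduce}.
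\end{proof}

For Theorem~\ref{thm:sharp}, let $G_3$ be the graph $K_4$ and let $G_4$ be the octahedron $K_{2,2,2}$. Let $F_k$ be the $k$-graph whose vertices are the edges of $G_k$, and whose edges are the stars at the vertices of $G_k$. Every vertex of $F_k$ has degree two. Since $G_k$ decomposes into $k$ perfect matchings, $F_k$ is $k$-partite. The following uncolored statement is proved in the appendix.

\begin{proposition}\label{prop:pasch}
For $k\in\{3,4\}$ we have $t_{k-1}(F_k)\le1/3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The $k$-graph $F_k$ is regular and $(k,k-1,2)$ is exceptional. By Theorem~\ref{thm:regular} and Proposition~\ref{prop:pasch}, we have $t^2_{k-1}(F_k)=\max\{t_{k-1}(F_k),1/2\}=1/2$.
\end{proof}

\subsection*{Proofs of Claims~\ref{cl:sumset}--\ref{cl:pairs}}

Let $X$ be a proper model of $d$-degree $\delta>0$, and put $\ell=k-d$. Fix one coordinate. Let $A\subseteq\R$ be the set of values it takes on $X$, so that $|A|\ge2$, and let $Z$ be this coordinate of $Y_1+\dots+Y_\ell$. For $a\in dA$, we call the event $\{a+Z\in\{0,1\}\}$ the \emph{window} of $a$. Every window has probability at least $\delta$.

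The windows of distinct $a,a'$ are disjoint unless $|a-a'|=1$. The pairs at distance $1$ form a disjoint union of paths, so some $\lceil|dA|/2\rceil$ windows are pairwise disjoint. Therefore
\begin{equation}\label{eq:windows}
\delta\le\frac1{\lceil|dA|/2\rceil},\qquad\text{where}\qquad|dA|\ge d(|A|-1)+1.
\end{equation}

\begin{proof}[Proof of Claim~\ref{cl:sumset}]
Every window is nonempty, so $dA\subseteq(-\ell A)\cup(1-\ell A)$ and $|dA|\le2|\ell A|$. If $d\ge2\ell+2$, then
\[
|dA|\ge|\ell A+\ell A+2A|\ge2|\ell A|+|2A|-2>2|\ell A|,
\]
a contradiction. Thus $d\le2\ell+1$, which is the same as $3d\le2k+1$.
\end{proof}

The next proof is a version for models of the key lemma of \cite{HLM}.

\begin{proof}[Proof of Claim~\ref{cl:vertex}]
Suppose that $d=1$ and $\delta>1/2$. For $x\in X$, consider the event that $x+Y_1+\dots+Y_{k-1}$ is one of $\uu_1,\dots,\uu_q$. Any two of these events intersect, so any two points of $X$ differ by a root.

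Fix $x_0\in X$. Every other point has the form $x_0+\uu_a-\uu_b$, and any two of the pairs $(a,b)$ agree in one position. It follows that they all agree in the same position. So $X\subseteq\{z+\epsilon\uu_i:i\in[q]\}$ for some $z\in\R^q$ and $\epsilon\in\{-1,1\}$, and equality holds because the model is proper.

Put $\mathbf j=-\epsilon kz$, so that the points of $X$ are $\epsilon(\uu_i-\mathbf j/k)$. Some $k$ points of $X$ sum to a basis vector, so $\mathbf j$ is an integer vector with coordinate sum $k-\epsilon$. Neutrality says that the $i$th point has weight $(qj_i+\epsilon)/(qk)$, and these weights are positive. Hence the model is of the form \eqref{eq:HLM}, and $\delta\le f_{k,q}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:pairs}]
As $|dA|\ge3$, we get $\delta\le1/2$ from \eqref{eq:windows}. Suppose for a contradiction that $(k,d,q)$ is not exceptional and $\delta>\sigma(k,d)$. By Bernoulli's inequality,
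\[
\delta>1-\Big(1+\frac1{k-1}\Big)^{-\ell}\ge\frac{\ell}{k-1+\ell}.
\]
Claim~\ref{cl:sumset} gives $k-1\le3\ell$, so $\delta>1/4$. Using \eqref{eq:windows}, we are in one of two situations.
\begin{itemize}[noitemsep]
\item If $k\ge2d-1$, then $\delta>1/3$. So $|dA|\le4$, and hence $d\le3$ and $|A|=2$.
\item If $k\le2d-2$, then $d\ge3$ and $|dA|\le6$. So $d\le5$ and $|A|=2$. By Claim~\ref{cl:sumset}, $(k,d)$ is one of $(4,3)$, $(6,4)$, $(7,5)$ and $(8,5)$.
\end{itemize}
In particular, every coordinate takes exactly two values on $X$. We call them \emph{low} and \emph{high}. In both situations $\delta>1/(d+1)$. Hence both $0$ and $1$ belong to $kA$, as otherwise the $d+1$ windows would be pairwise disjoint.

Suppose that a sum of $k$ values equals $0$ when $j$ of them are high, and equals $1$ when $j+r$ of them are high. Here $r\ge1$. Let $\alpha$ be the probability of the high value, and let $B\sim\operatorname{Bin}(\ell,\alpha)$ count the high values in $Z$. The windows are
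\[
W_i=\big\{B+i\in\{j,j+r\}\big\},\qquad0\le i\le d,
\]
and for $i\ne i'$ the windows $W_i$ and $W_{i'}$ are disjoint unless $|i-i'|=r$. Since $W_0$ and $W_d$ are nonempty and the model is neutral, we have
\begin{equation}\label{eq:layers}
j\le\ell,\qquad j+r\ge d,\qquad k\alpha=j+r/q.
\end{equation}
We consider five cases.

\begin{enumerate}[label=(\alph*)]
\item \emph{$(k,d)$ is $(6,4)$ or $(7,5)$.} There are three pairwise disjoint windows, and $B$ takes only three values. So $\{B=0\}$ and $\{B=2\}$ are both windows. Then $\delta\le\min\{\alpha^2,(1-\alpha)^2\}\le1/4$, a contradiction.

\item \emph{$(k,d)=(8,5)$.} By \eqref{eq:layers} we have $r\ge2$. If $r=2$, then $W_0,W_1,W_4,W_5$ are pairwise disjoint. If $r\ge4$, then $W_0,W_1,W_2,W_3$ are pairwise disjoint. Both contradict $\delta>1/4$, so $r=3$ and $j\in\{2,3\}$. For $j=2$ we have $W_5=\{B=0\}$ and $W_0=\{B=2\}$. Considering $\alpha\ge1/3$ and $\alpha\le1/3$ separately, we get
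\[
\delta\le\min\{(1-\alpha)^3,\,3\alpha^2(1-\alpha)\}\le\frac8{27}<\frac{169}{512}=\sigma(8,5).
\]
For $j=3$ we have $W_0=\{B=3\}$ and $W_5=\{B=1\}$, and the same bound holds with $1-\alpha$ in place of $\alpha$.

\item \emph{$(k,d)=(4,3)$.} Here $q\ge3$. The set $\{j,j+r\}$ must meet $\{i,i+1\}$ for $0\le i\le3$, so it equals $\{1,3\}$. This holds in every coordinate. By \eqref{eq:layers}, the set $X_a$ of points that are high in coordinate $a$ has weight $(1+2/q)/4$. For each $x\in X$ there is $y\in X$ such that $3x+y$ is a basis vector. If $x\in X_a$, then this vector must be $\uu_a$. So the sets $X_a$ are disjoint. But their total weight is $(q+2)/4>1$.

\item \emph{$k\ge2d-1$ and $q\ge3$.} For $w\in X+X$, consider the event that $w+Y_1+\dots+Y_{k-2}$ is a basis vector. By averaging, it has probability at least $\delta>1/3$. Hence among any three points of $X+X$, some two differ by a root.

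Applying this to $2x$, $x+y$ and $2y$ shows that any two points $x,y\in X$ differ by a root or by half a root. In particular they differ in only two coordinates. Since the model is proper and $q\ge3$, there are three distinct points $x,y,z\in X$. Their differences $x-y$, $y-z$ and $z-x$ sum to zero.

If all three differences are roots, then no two of $2x,2y,2z$ differ by a root. If all three are half roots, then no two of $x+y$, $y+z$, $z+x$ differ by a root. If exactly one is a half root, then their sum is not an integer vector. Finally, if exactly two are half roots, then some root is the midpoint of two roots. As all roots have the same length, these three roots coincide. Then $x,y,z$ are collinear and some coordinate takes three values. Each possibility is a contradiction.

\item \emph{$k\ge2d-1$ and $q=2$.} The function $\sigma(k,d)$ increases with $k$, since $1-\sigma(k,d)$ is the product of the decreasing functions $(1-1/k)^{k-1}$ and $(1-1/k)^{1-d}$. We have $\sigma(6,2)>1/2$ and $\sigma(9,3)>1/2$, while $\sigma(k,d)<\delta\le1/2$. As the triple is not exceptional, this leaves $d=3$ and $5\le k\le8$.

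We have $r\le2$, since otherwise $W_0,W_1,W_2$ are pairwise disjoint. Replacing $(B,\alpha,j)$ by $(\ell-B,\,1-\alpha,\,k-j-r)$ permutes the windows and preserves \eqref{eq:layers}. So we may assume that $\alpha=(2j+r)/(2k)\le1/2$. Together with $j+r\ge3$, this leaves the cases in the following table, which lists $\Prob[W_3]$ rounded up to two decimal places.
\[
\begin{array}{c|c|c|cccc}
\{j,j+r\}&\alpha&W_3&k=5&k=6&k=7&k=8\\\hline
\{1,3\}&2/k&B=0&0.36&0.30&0.27&0.24\\
\{2,3\}&5/(2k)&B=0&0.25&0.20&0.18&0.16\\
\{2,4\}&3/k&B=1&&0.38&0.32&0.29\\
\{3,4\}&7/(2k)&B\in\{0,1\}&&&0.32&0.28\\
\{3,5\}&4/k&B\in\{0,2\}&&&&0.35
\end{array}
\]
Since $\sigma(5,3)=0.36$ and $\sigma(k,3)>0.42$ for $k\ge6$, every entry contradicts $\delta>\sigma(k,3)$.\qedhere
\end{enumerate}
\end{proof}

\appendix
\section{Appendix}

We prove Proposition~\ref{prop:pasch} by lattice-based absorption, a method developed in \cite{Han,KM}. Let $k\in\{3,4\}$ and $F=F_k$. Colors play no role here. We use two known results, both valid for any $k$-partite $F$.

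\begin{lemma}[Lo and Markstr\"om \cite{LM}]\label{lem:absorb}
Let $\theta>0$, and let $N$ be a positive integer such that $v(F)$ divides $N+1$. Then there is $\xi>0$ such that the following holds for large $n$. Let $H$ be an $n$-vertex $k$-graph. Suppose that for any two vertices $x,y$ there are at least $\theta n^N$ sets $Q\subseteq V(H)\setminus\{x,y\}$ of size $N$ such that $H[Q\cup\{x\}]$ and $H[Q\cup\{y\}]$ both have $F$-factors. Then there is a set $W$ of at most $\theta n$ vertices such that $H[W\cup W']$ has an $F$-factor whenever $W'\subseteq V(H)\setminus W$, $|W'|\le\xi n$ and $v(F)$ divides $|W'|$.
\end{lemma}

\begin{theorem}[Mycroft \cite{Mycroft}]\label{thm:mycroft}
For every $\eta>0$, every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge1/k+\eta$ has an $F$-tiling that misses $o(n)$ vertices.
\end{theorem}

The particular structure of $F_k$ enters only through the following claim.

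\begin{claim}\label{cl:lattice}
Let $1/s\ll\eta$, and let $R$ be an $s$-vertex $k$-graph with $\delta_{k-1}(R)\ge1/3+\eta/2$. For all $x,y\in V(R)$ there are templates $\Phi,\Phi'$ in $R$ with $\load(\Phi)-\load(\Phi')=1_x-1_y$.
\end{claim}

\begin{proof}
Let $\Lambda\subseteq\Z^{V(R)}$ be the group generated by the loads of homomorphisms from $F$ to $R$. Call $x$ and $y$ \emph{equivalent} if $1_x-1_y\in\Lambda$. We must show that there is only one equivalence class.

For a $(k-1)$-set $T$, let $\Gamma(T)$ be the set of vertices that form an edge with $T$. Then $|\Gamma(T)|\ge(1/3+\eta/4)s$. If $x,y\in\Gamma(T)$, then the two homomorphisms in the proof of Claim~\ref{cl:rigid}(iii) have loads that differ by $1_x-1_y$. So each $\Gamma(T)$ lies in a single class. Every vertex belongs to some $\Gamma(T)$, so every class has more than $s/3$ vertices.

Suppose there is more than one class. Then there are exactly two, say $A$ and $B$, and each has fewer than $2s/3$ vertices. Consequently,
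\begin{equation}\label{eq:meet}
|\Gamma(T)\cap\Gamma(T')|\ge\eta s/2\qquad\text{whenever $\Gamma(T)$ and $\Gamma(T')$ lie in the same class.}
\end{equation}

All edges $e$ containing a given $T$ have the same value of $|e\cap A|$. Let $\pi(T)$ be its parity. Take a $(k-2)$-set $D$ and vertices $a\in A\setminus D$ and $b\in B\setminus D$. If a vertex $z$ belonged to both $\Gamma(D\cup\{a\})$ and $\Gamma(D\cup\{b\})$, then $\Gamma(D\cup\{z\})$ would contain both $a$ and $b$, which is impossible. By \eqref{eq:meet}, these two sets lie in different classes, and so $\pi(D\cup\{a\})=\pi(D\cup\{b\})$. Any two $(k-1)$-sets are connected by a sequence of such exchanges. Hence $|e\cap A|$ has the same parity $\pi$ for all edges $e$ of $R$.

Recall that $V(F)=E(G_k)$. Let $J\subseteq E(G_k)$ be such that every vertex of $G_k$ has degree of parity $\pi$ in $J$. We embed $F$ into $R$ one vertex at a time, sending $J$ into $A$ and the other vertices into $B$. When we reach a vertex $v$, there are at most two edges of $F$ in which $v$ is the last vertex to be embedded. For each of them, the image of $v$ must lie in $\Gamma(T)$, where $T$ is the image of the rest of the edge. By parity, $\Gamma(T)$ lies in the class prescribed for $v$. So \eqref{eq:meet} provides an unused image for $v$.

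There are two such sets $J$ whose sizes differ by one. If $\pi$ is even, take a triangle and a $4$-cycle in $G_k$. If $\pi$ is odd, take a perfect matching $M$, and the symmetric difference of $M$ with a triangle containing an edge of $M$. Modulo $\Lambda$, the difference of the loads of the two embeddings is congruent to $\pm(1_a-1_b)$, for any $a\in A$ and $b\in B$. Both loads belong to $\Lambda$, so $a$ and $b$ are equivalent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pasch}]
Let $\eta>0$ and $1/n\ll\theta\ll1/N\ll1/s\ll\eta$, where $v(F)$ divides both $n$ and $N+1$. Let $H$ be an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge1/3+\eta$. We verify the hypothesis of Lemma~\ref{lem:absorb} for two given vertices $x$ and $y$.

By Lemma~\ref{lem:sample}, at least half of all $s$-sets $S$ have the following properties: $S$ avoids $x$ and $y$, we have $\delta_{k-1}(H[S])\ge1/3+\eta/2$, and each of $x$ and $y$ forms an edge with some $k-1$ vertices of $S$. Fix such a set $S$. Choose $T\subseteq S$ and $x'\in S$ such that $T\cup\{x\}$ and $T\cup\{x'\}$ are edges. Let $\psi_x$ map the classes of $F$ onto $T\cup\{x'\}$, and obtain $\varphi_x$ from $\psi_x$ by moving one vertex from $x'$ to $x$. Define $y'$, $\psi_y$ and $\varphi_y$ in the same way.

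By Claim~\ref{cl:lattice}, there are templates $\Phi,\Phi'$ in $H[S]$ with $\load(\Phi)-\load(\Phi')=1_{x'}-1_{y'}$. Add $\varphi_x$ and $\psi_y$ to $\Phi$, and add $\varphi_y$ and $\psi_x$ to $\Phi'$. The resulting templates have loads $\lambda+1_x$ and $\lambda+1_y$, for a common function $\lambda$ supported on $S$. Make these choices depend only on the isomorphism type of $H[S\cup\{x,y\}]$ with $x$ and $y$ marked. There are finitely many types. So, after adding the same number of copies of $\psi_x$ to both templates, we may assume that $\sum_{v\in S}\lambda(v)=N$.

One isomorphism type occurs for a constant fraction of the sets $S$. Label its unmarked vertices by $[s]$, and let $\lambda$ be the corresponding function. Lemma~\ref{lem:erdos} gives $\Omega(n^{sN})$ sequences $(B_1,\dots,B_s)$ of disjoint $N$-sets in which every transversal, together with $x$ and $y$, has this type. For each sequence, form $Q$ by taking $\lambda(i)$ vertices from $B_i$ for each $i$. As in the proof of Proposition~\ref{prop:transfer}, the two templates give $F$-factors of $H[Q\cup\{x\}]$ and $H[Q\cup\{y\}]$. Each $Q$ arises from $O(n^{sN-N})$ sequences. The implicit constants depend only on $s$ and $N$, so there are at least $\theta n^N$ such sets $Q$.

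Let $W$ be given by Lemma~\ref{lem:absorb}. Taking $W'=\emptyset$ shows that $v(F)$ divides $|W|$. Since $\delta_{k-1}(H-W)\ge1/3+\eta/2$, Theorem~\ref{thm:mycroft} gives an $F$-tiling of $H-W$ that misses a set $W'$ of $o(n)$ vertices. The size of $W'$ is divisible by $v(F)$, so $H[W\cup W']$ has an $F$-factor. Together these form an $F$-factor of $H$.
\end{proof}

\end{document}
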